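\documentclass[11pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{stmaryrd}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{proposition}[subsection]{Proposition}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\ord{\mathrm{ord}}
\def\Supp{\mathrm{Supp}}
\def\cartier{\mathscr{C}_p}
\def\fil{\mathscr{F}}
\def\v#1{{\bf #1}}
\def\pow#1{\llbracket #1\rrbracket}
\def\hat{\widehat}

\title{Dwork crystals: a short proof of the decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beukers and Vlasenko showed that, under higher Hasse--Witt conditions, a Dwork crystal is the direct sum of its part of level $k$ and its module of $k$th formal derivatives. We give a short proof under the original hypotheses, which does not pass through the decompositions of lower level. The argument also shows that, in the usual examples, the $k$th Hasse--Witt determinant is the only one that has to be inverted. In the last section we deduce their theorem on excellent Frobenius lifts from a fixed point equation.
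\end{abstract}

\maketitle

\section{Introduction}
This note concerns the third of the papers \cite{DCI,DCII,DCIII} of Beukers and Vlasenko, and we begin with its setting. Throughout, $p$ is an odd prime and $R$ is a domain of characteristic zero which is $p$-adically separated and complete. We fix a \emph{Frobenius lift} $\sigma$, that is, an endomorphism of $R$ which induces the $p$th power map on $R/pR$. It acts on Laurent polynomials in $\v x=(x_1,\ldots,x_n)$ through their coefficients.

Let $f$ be a Laurent polynomial over $R$ with Newton polytope $\Delta$. The functions $(m-1)!\,A/f^m$ with $m\ge1$ and $\Supp(A)\subset m\Delta$ span an $R$-module $\Omega_f$, whose $p$-adic completion is written $\hat\Omega_f$. The rule $\sum a_{\v u}\v x^{\v u}\mapsto\sum a_{p\v u}\v x^{\v u}$ on Laurent expansions gives rise to the $R$-linear \emph{Cartier operator} $\cartier:\hat\Omega_f\to\hat\Omega_{f^\sigma}$. A \emph{Dwork crystal} is a submodule $M\subset\hat\Omega_f$ defined by conditions on the numerators which $\cartier$ respects, see Definition~\ref{def-crystal}. Together with its \emph{twists} $M^{\sigma^i}$ it forms a sequence
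\[
M\xrightarrow{\ \cartier\ }M^\sigma\xrightarrow{\ \cartier\ }M^{\sigma^2}\longrightarrow\cdots.
\]
The elements with denominator $f^k$ form the part $M(k)$ of level $k$. The module of \emph{$k$th formal derivatives} is
\[
\fil_kM=\{\omega\in M\;|\;\cartier^s(\omega)\in p^{ks}M^{\sigma^s}\text{ for all }s\ge1\}.
\]
The main theorem of \cite{DCIII} says that these two submodules are complementary.

\begin{theorem}[\cite{DCIII}, Theorem 4.2]\label{main}
Let $M$ be a Dwork crystal and $1\le k<p$. Assume that $M$ and all its twists satisfy the following conditions for $\ell=1,\ldots,k$:
\begin{itemize}
\item[(i)] $p^{\ell-1}M^\sigma(\ell)\subset\cartier(M(\ell))+p^\ell M^\sigma$;
\item[(ii)] every $\omega\in M(\ell)$ with $\cartier(\omega)\in p^\ell M^\sigma$ lies in $pM(\ell)$.
\end{itemize}
Then $M=M(k)\oplus\fil_kM$.
\end{theorem}

In the terminology of \cite{DCIII}, conditions (i) and (ii) say that $\cartier$ is \emph{maximal} on $M(\ell)$. The theorem yields congruences modulo $p^{ks}$ for expansion coefficients of rational functions. Further applications are in \cite{BVzeta,Fu}, and the lectures \cite{Vl} give an account of the whole theory.

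The case $k=1$ goes back to \cite[Theorem 4.3 and Proposition 4.5]{DCI}. The proof in \cite{DCIII} builds the decomposition of level $k$ on that of level $k-1$. It splits $\fil_{k-1}M$ by means of the divided operator $p^{1-k}\cartier$, in four steps, two of which are infinite approximation processes.

Our proof, in Section~\ref{sec:main}, uses neither the divided operators nor the modules $\fil_\ell M$ with $\ell<k$. Call a submodule $U\subset M$ a \emph{complement modulo $p^s$} if
\[
M(k)+U=M\quad\text{and}\quad M(k)\cap U\subset p^sM(k).
\]
The point is that the inverse image under $\cartier$ of $p^k$ times such a complement is better by one power of $p$. We start from the whole crystal, which is a complement modulo $p^0$, and reach $\fil_kM$ by one passage to the limit. From earlier work the proof needs only the construction of $\cartier$.

The hypotheses of level $\ell<k$ enter only through the short Lemma~\ref{lower-levels}. As a result, the determinant criterion \cite[Corollary 5.9]{DCIII} can be improved: when $f$ and its twists are not zero divisors modulo $p$, one Hasse--Witt determinant suffices in place of $k$. This is Theorem~\ref{one-determinant}. Section~\ref{sec:example} gives an example where it applies and Theorem~\ref{main} does not.

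The other principal result of \cite{DCIII} is the existence and uniqueness of excellent Frobenius lifts for completely symmetric Calabi--Yau families. Its prototype for elliptic curves is in Dwork's paper \cite[\S\S7--8]{Dw}. In Section~\ref{sec:CY} we derive it from the decomposition, without solving a differential equation or proving that the mirror map is integral.

Several of the ideas have a history. For $k=1$ our modules $U_s$ occur in the proof of \cite[Proposition 4.5]{DCI}, where they are handled by inverting $\cartier$ modulo $p$ on $M(1)$. Finding an invariant complement by repeated pullback is the classical graph transform of Hadamard. That one determinant should suffice is in keeping with Katz's Newton--Hodge decomposition at a single break point \cite[Theorem 1.6.1]{Ka}. Taylor expansion around $t^p$, on which Section~\ref{sec:CY} rests, is used in \cite[\S6 and Theorem 7.15]{DCIII}.

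\section{Dwork crystals}\label{sec:crystals}
Here we recall the definitions of \cite[\S2]{DCIII} and prove the one property of $\cartier$ that we need. A subset $\mu\subset\Delta$ is \emph{open} if its complement is a union of faces. A face which contains an interior point of a segment in $\Delta$ contains the whole segment, and therefore
\begin{equation}\label{open}
a\mu+b\Delta\subset(a+b)\mu\qquad(a>0,\ b\ge0).
\end{equation}

Let $L$ be an $R$-module of Laurent polynomials supported in $\R_{\ge0}\Delta$, and let $L^\sigma$ be the $R$-span of $\sigma(L)$. One calls $L$ \emph{$(\sigma,f)$-compatible} if $fL\subset L$, $\cartier(L)\subset L^\sigma$, and for every $i\ge0$ a Laurent polynomial $A$ belongs to $L^{\sigma^i}$ as soon as $pA$ does. Applying $\sigma$ to the two inclusions shows that $L^\sigma$ is then $(\sigma,f^\sigma)$-compatible.

\begin{definition}\label{def-crystal}
Let $\mu$ be open and let $L$ be $(\sigma,f)$-compatible. The \emph{Dwork crystal} $M=\hat\Omega_{L,f}(\mu)$ is the $p$-adic completion of the span of the functions
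\begin{equation}\label{generators}
(m-1)!\,\frac{A}{f^m},\qquad m\ge1,\quad A\in L,\quad\Supp(A)\subset m\mu.
\end{equation}
It is viewed inside $\hat\Omega_f$, as the set of sums $\sum_{j\ge0}p^j\omega_j$ with all $\omega_j$ in this span. Its twist is $M^\sigma=\hat\Omega_{L^\sigma,f^\sigma}(\mu)$. For $1\le\ell<p$, the \emph{part of level $\ell$} is the module $M(\ell)$ of those elements of $M$ which have the form $A/f^\ell$ with $\Supp(A)\subset\ell\mu$. We put $M(0)=0$.
\end{definition}

Like $\hat\Omega_f$, the module $M$ is $p$-adically separated and has no $p$-torsion. By \eqref{open} we have $M(\ell-1)\subset M(\ell)$. Each $M(\ell)$ is $p$-adically complete: since $\ell\mu$ contains only finitely many lattice points, a sum $\sum p^jA_j/f^\ell$ again has a Laurent polynomial as numerator.

\begin{remark}
One may prefer to require $A\in L$ in the definition of $M(\ell)$. Section~\ref{sec:main} then stands unchanged as long as $M(k)$ is complete, which is also used in \cite{DCIII}. This is automatic when $R$ is noetherian or $M(k)$ is free.
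\end{remark}

The operator $\cartier:\hat\Omega_f\to\hat\Omega_{f^\sigma}$ is constructed in \cite[Proposition 3.3]{DCI} as follows. Write $f(\v x)^p=f^\sigma(\v x^p)-pG(\v x)$ and $c=\lceil m/p\rceil$. Expand $f^{-m}=f^{pc-m}(f^\sigma(\v x^p)-pG)^{-c}$ by the binomial theorem, and use that $\cartier$ turns a factor $B(\v x^p)$ into $B(\v x)$. The outcome is
\begin{equation}\label{formula}
\cartier\left((m-1)!\frac{A}{f^m}\right)=\sum_{r\ge0}\frac{p^r(m-1)!}{r!\,(c-1)!}\cdot(c+r-1)!\frac{Q_r}{(f^\sigma)^{c+r}},
\qquad Q_r=\cartier(Af^{pc-m}G^r).
\end{equation}
The next statement is the estimate of \cite[\S4]{DCIII}, recorded level by level.

\begin{proposition}\label{image}
For a Dwork crystal $M$ and $1\le k<p$ we have
\[
\cartier(M)\;\subset\;\sum_{\ell=1}^kp^{\ell-1}M^\sigma(\ell)+p^kM^\sigma\;\subset\;M^\sigma(k)+p^kM^\sigma.
\]
\end{proposition}

\begin{proof}
By linearity and continuity it suffices to treat a generator \eqref{generators}. By \eqref{open}, the polynomial $Q_r$ is supported in $(c+r)\mu$. It lies in $L^\sigma$, because
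\[
p^rQ_r=\sum_{j=0}^r(-1)^j\binom rj(f^\sigma)^{r-j}\,\cartier(Af^{pc-m+pj})
\]
does. Put $d=c+r-1$. Since $\lfloor(m-1)/p\rfloor=c-1$, the first fraction on the right of \eqref{formula} has $p$-adic order $d-\ord_p(r!)$. For $d<p$ this equals $d$. For $d\ge p$ it is at least $d-\frac{d-1}{p-1}$, which is at least $p-1$ and tends to infinity with $d$. So a term with $d<k$ lies in $p^dM^\sigma(d+1)$, and the other terms add up to an element of $p^kM^\sigma$.
\end{proof}

\section{The main theorem}\label{sec:main}
Theorem~\ref{main} is the combination of the lemma and the proposition below. Both inductions are carried out for $M$ and all its twists at once.

\begin{lemma}\label{lower-levels}
Under the hypotheses of Theorem~\ref{main}, $M$ and all its twists satisfy the following for $0\le\ell\le k$:
\begin{itemize}
\item[(iii)] $M/M(\ell)$ has no $p$-torsion;
\item[(iv)] $\cartier(M)\subset\cartier(M(\ell))+p^\ell M^\sigma$.
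\end{itemize}
\end{lemma}

\begin{proof}
The case $\ell=0$ is clear. Let $\ell\ge1$. By (iv) for $\ell-1$, every class in $M/M(\ell)$ contains an element $\omega$ with $\cartier(\omega)\in p^{\ell-1}M^\sigma$, so it suffices to test both claims on such $\omega$.

If $p\omega\in M(\ell)$, then (ii) applies to $p\omega$ and gives $\omega\in M(\ell)$. This proves (iii). By Proposition~\ref{image}, $\cartier(\omega)$ is congruent modulo $p^\ell M^\sigma$ to an element of $M^\sigma(\ell)$. That element lies in $p^{\ell-1}M^\sigma$, hence in $p^{\ell-1}M^\sigma(\ell)$ by (iii). Now (i) gives (iv).
\end{proof}

\begin{proposition}\label{splitting}
Let $1\le k<p$, and assume that $M$ and all its twists satisfy {\rm(i)--(iv)} for the single value $\ell=k$. Then $M=M(k)\oplus\fil_kM$.
\end{proposition}

\begin{proof}
Put $N=M(k)$ and
\[
U_s=\{\omega\in M\;|\;\cartier^j(\omega)\in p^{kj}M^{\sigma^j}\text{ for }1\le j\le s\},
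\]
and let $N^\sigma,U_s^\sigma$ be the corresponding submodules of $M^\sigma$. The $U_s$ decrease from $U_0=M$, their intersection is $\fil_kM$, and
\[
p^{ks}M\subset U_s,\qquad U_{s+1}=\cartier^{-1}(p^kU_s^\sigma).
\]
We claim that
\begin{equation}\label{claim}
N+U_s=M,\qquad N\cap U_s\subset p^sN.
\end{equation}
This is trivial for $s=0$. Assume it for some $s$; we prove it for $s+1$.

{\bf The sum}. Let $V=\cartier(N)+p^kU_s^\sigma$. By \eqref{claim} and (i),
\[
p^kM^\sigma=p^kN^\sigma+p^kU_s^\sigma\subset V+p\cdot p^kM^\sigma.
\]
Substituting this inclusion into itself repeatedly gives $p^kM^\sigma\subset V+p^{ks}\cdot p^kM^\sigma=V$. Hence $\cartier(M)\subset V$ by (iv), which means that $M=N+U_{s+1}$.

{\bf The intersection}. By \eqref{claim}, an element of $N\cap U_{s+1}$ has the form $p^s\nu$ with $\nu\in N$. Proposition~\ref{image} and \eqref{claim} give $\cartier(M)\subset N^\sigma+p^kU_s^\sigma$, so we may write $\cartier(\nu)=a+p^ku$ with $a\in N^\sigma$ and $u\in U_s^\sigma$. Since $\cartier(p^s\nu)\in p^kU_s^\sigma$, it follows from (iii) and \eqref{claim} that
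\[
p^sa\;\in\;N^\sigma\cap p^kU_s^\sigma\;=\;p^k(N^\sigma\cap U_s^\sigma)\;\subset\;p^{k+s}N^\sigma.
\]
Thus $\cartier(\nu)\in p^kM^\sigma$, and $\nu\in pN$ by (ii). This completes the induction.

{\bf The limit}. By \eqref{claim}, $N\cap\fil_kM\subset\bigcap_sp^sN=0$. Given $\omega\in M$, choose $\nu_s\in N$ with $\omega-\nu_s\in U_s$. Then $\nu_{s+1}-\nu_s\in N\cap U_s\subset p^sN$, so there is $\nu\in N$ with $\nu-\nu_s\in p^sN$ for all $s$. It follows that $\omega-\nu\in U_{ks}+p^{ks}M\subset U_s$ for all $s$, that is, $\omega-\nu\in\fil_kM$.
\end{proof}

The proof of Theorem~\ref{main} is now complete. In the situation of Proposition~\ref{splitting} we may insert the decomposition of $M^\sigma$ into Proposition~\ref{image}. This gives the inclusion of \cite[Corollary 4.3]{DCIII},
\begin{equation}\label{refined}
\cartier(M)\subset M^\sigma(k)+p^k\fil_kM^\sigma.
\end{equation}

\section{Hasse--Witt matrices}\label{sec:HW}
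Let $1\le k<p$. In this section we assume that no $f^{\sigma^i}$ is a zero divisor modulo $p$. This holds if some coefficient of $f$ is a unit, or if $R/pR$ is a domain and $p\nmid f$.

Condition (iii) is then automatic. Indeed, let $\omega\in M$ and $p\omega=A/f^\ell\in M(\ell)$. Then $A/f^\ell$ lies in $\Omega_f\cap p\hat\Omega_f=p\Omega_f$, so $p$ divides $Af^m$ for some $m$. Hence $p$ divides $A$, and $\omega\in M(\ell)$.

As in \cite[\S5]{DCIII}, we also assume that $M(k)$ has an \emph{extended basis}, whose images under $\sigma^i$ form extended bases for the twists. This is a basis $\omega_1,\ldots,\omega_e$ such that each $M(\ell)$ with $\ell\le k$ is spanned by an initial segment. Let $\ell_j$ be the least $\ell$ with $\omega_j\in M(\ell)$. By Proposition~\ref{image} there is a matrix $W$ over $R$ with
\begin{equation}\label{W}
\cartier(\omega_i)\equiv\sum_jW_{ij}\,p^{\ell_j-1}\omega_j^\sigma\pmod{p^kM^\sigma}.
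\end{equation}
By (iii), the matrix $(W_{ij}p^{\ell_j-1})$ is determined modulo $p^k$. To that precision it is the $k$th Hasse--Witt matrix of \cite[Definition 5.1]{DCIII}, and modulo $p$ the determinant of $W$ is the \emph{Hasse--Witt determinant} $hw^{(k)}$ of \cite[Definition 5.8]{DCIII}.

\begin{theorem}\label{one-determinant}
Under these assumptions, if $hw^{(k)}$ is a unit then $M=M(k)\oplus\fil_kM$ and \eqref{refined} holds. The same is true for all twists of $M$.
\end{theorem}

\begin{proof}
We check (i), (ii) and (iv) for $\ell=k$. Since $W$ is invertible,
\[
\cartier(M(k))+p^kM^\sigma=\sum_{\ell=1}^kp^{\ell-1}M^\sigma(\ell)+p^kM^\sigma.
\]
The right-hand side contains $p^{k-1}M^\sigma(k)$ and, by Proposition~\ref{image}, also $\cartier(M)$. This gives (i) and (iv). If $\cartier(\sum a_i\omega_i)\in p^kM^\sigma$, then (iii) shows that $p^k$ divides $p^{\ell_j-1}\sum_ia_iW_{ij}$ for each $j$. So $p$ divides each sum $\sum_ia_iW_{ij}$, and hence each $a_i$. This is (ii).

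By \eqref{formula}, $\cartier$ commutes with $\sigma$, so the twists have the invertible matrices $W^{\sigma^i}$. Proposition~\ref{splitting} now applies to each of them.
\end{proof}

\section{A simple example}\label{sec:example}
Take $p=3$, $R=\Z_3$, $\sigma=\mathrm{id}$ and
\[
f=X+Y,\qquad X=x+\frac1x,\quad Y=y-\frac1y.
\]
Let $\mu$ be the interior of $\Delta$. Let $L=\Z_3[X,Y]$ be the ring of invariants of the substitutions $x\mapsto1/x$ and $y\mapsto-1/y$. These commute with $\cartier$, so $L$ is $(\sigma,f)$-compatible. An extended basis of $M(2)$ is $1/f,\ 1/f^2,\ X/f^2$. By \eqref{formula},
\[
\cartier\left(\frac A{f^2}\right)\equiv\frac1{f^2}\,\cartier\Bigl(A\cdot\bigl(2f(x,y)f(x^3,y^3)-f(x,y)^4\bigr)\Bigr)\pmod{9M}.
\]
For $A=1,X,Y$ the numerator on the right equals $12$, $11X-4Y$, $4X-11Y$ respectively. Therefore we can take
\[
W=\begin{pmatrix}-15&0&10\\0&4&0\\-4&0&5\end{pmatrix},\qquad\det W=-140\in\Z_3^\times,
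\]
and Theorem~\ref{one-determinant} gives $M=M(2)\oplus\fil_2M$. On the other hand $\cartier(1/f)\in3M$, so condition (ii) of Theorem~\ref{main} fails for $\ell=1$.

\section{The excellent Frobenius lift}\label{sec:CY}
We use the setting of \cite[Example 2.3 and \S7]{DCIII}. Let $f=1-tg$, where $g$ is a Laurent polynomial over $\Z$ with reflexive Newton polytope $\Delta$. Thus $\v0$ lies in the interior $\Delta^\circ$, and $\deg\v u=\min\{d\in\R_{\ge0}\,|\,\v u\in d\Delta\}$ is an integer for all $\v u\in\Z^n$. Let $\Gamma$ be the lattice spanned by $\Supp(g)$, and let $\mathcal G\subset\mathrm{GL}_n(\Z)$ be a finite group of monomial substitutions fixing $g$. We assume that $g$ is \emph{completely symmetric}: the non-zero lattice points of $\Delta$ are vertices and form one $\mathcal G$-orbit. They share a coefficient $\gamma$ in $g$, and we assume that $p\nmid\gamma\cdot\#\mathcal G\cdot[\Z^n:\Gamma]$.

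The ring $R$ is $\Z_p\pow t$ or the $p$-adic completion of some $\Z_p[t,1/P(t)]$ with $P(0)\in\Z_p^\times$. In both cases $R$ is a subring of $\Z_p\pow t$ with $R\cap p\Z_p\pow t=pR$ and $R\cap t\Z_p\pow t=tR$. The Frobenius lifts under consideration are the substitutions
\[
t^\sigma=t^p(1+h),\qquad h\in pR.
\]
We write $\tau$ for the lift with $h=0$.

Let $L$ consist of the $\mathcal G$-invariants in the $R$-span of the $t^{\deg\v u}\v x^{\v u}$ with $\v u\in\Gamma$. It is $(\sigma,f)$-compatible, because $\deg$ is subadditive and homogeneous, $t^\sigma/t^p$ is a unit, and $p\v u\in\Gamma$ implies $\v u\in\Gamma$. Put $M=\hat\Omega_{L,f}(\Delta^\circ)$ and
\[
\eta_j=j!\,\frac{(tg)^j}{f^{j+1}}\in M\qquad(j\ge0).
\]

Expansion in powers of $t$ attaches to each element of $M$, or of a twist, a series $\sum c_{\v u}\v x^{\v u}$ with $c_{\v u}\in\Z_p\pow t$. The derivation of \eqref{formula} is valid for these series, so $\cartier$ replaces $c_{\v u}$ by $c_{p\v u}$; see also \cite[\S2]{DCII}. Let $F(t)$ be the coefficient $c_{\v0}$ of $1/f$.

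The expansion of an element of $M$ is $\mathcal G$-invariant, is supported in $\Gamma$, and has $c_{\v u}$ divisible by $t^{\deg\v u}$. Multiplication by $f$ preserves these properties, so numerators in $M(\ell)$ belong to $L$. By complete symmetry, $\eta_0,\eta_1$ is therefore an extended basis of $M(2)$, and likewise for the twists.

The geometric series gives an identity of expansions
\begin{equation}\label{taylor}
\eta_0^\sigma=\frac1{f^\tau-h\,t^pg}=\sum_{j\ge0}\frac{h^j}{j!}\,\eta_j^\tau.
\end{equation}
Modulo $p^2$ we have $\eta_0^\sigma\equiv\eta_0^\tau+h\eta_1^\tau$ and $p\eta_1^\sigma\equiv p\eta_1^\tau$. The expansions of $\eta_0^\tau,\eta_1^\tau$ are independent modulo $p$, as one sees on multiplying them by $(f^\tau)^2$. So the matrices \eqref{W} for the two lifts satisfy
\[
W_\tau\equiv W_\sigma\begin{pmatrix}1&h/p\\0&1\end{pmatrix}\pmod p.
\]
Hence $hw^{(1)}$ and $hw^{(2)}$ do not depend on $\sigma$ modulo $p$. Computing them with $\tau$ over the completion of $\Z_p[t]$, we may take them to be polynomials.

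\begin{theorem}[\cite{DCIII}, Theorem 7.3]\label{excellent}
If $hw^{(1)}$ and $hw^{(2)}$ are units in $R$, then exactly one of the lifts $\sigma$ satisfies
\begin{equation}\label{exc}
\cartier\left(\frac1f\right)\equiv\frac{F(t)}{F(t^\sigma)}\,\frac1{f^\sigma}\pmod{p^2\fil_2M^\sigma}.
\end{equation}
For this lift, $t^\sigma$ lies in the $p$-adic completion $R_0\subset R$ of $\Z_p[t,1/hw^{(1)},1/hw^{(2)}]$.
\end{theorem}

Let $D$ be the $\Z_p\pow t$-module of series in which $p^{2s}$ divides $c_{p^s\v u}$ for all $s$ and $\v u$. It is $p$-adically closed, it contains the expansions of $\fil_2M^\sigma$ for every $\sigma$, and its elements have $c_{\v0}=0$. We write $\sim$ for congruence of expansions modulo $D$. The following comparison of vertex coefficients is modelled on \cite[Propositions 7.6 and 7.7]{DCIII}.

\begin{lemma}\label{independent}
If $\alpha,\beta\in\Z_p\pow t$ and $\alpha\eta_0^\sigma+\beta\eta_1^\sigma\sim0$, then $\alpha=\beta=0$.
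\end{lemma}

\begin{proof}
Otherwise let $t^j$ be the lowest power occurring in $\alpha$ or $\beta$, with coefficients $\alpha_j,\beta_j$. Let $\v v$ be a vertex of $\Delta$ and $Q=p^s$. The coefficients of $\v x^{Q\v v}$ in $\eta_0=\sum(tg)^m$ and $\eta_1=\sum m(tg)^m$ begin with $(\gamma t)^Q$ and $Q(\gamma t)^Q$. So the coefficient of $t^{j+pQ}\v x^{Q\v v}$ in $\alpha\eta_0^\sigma+\beta\eta_1^\sigma$ is a unit times $\alpha_j+Q\beta_j$. Thus $p^{2s}$ divides $\alpha_j+p^s\beta_j$ for all $s$, which forces $\alpha_j=\beta_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{excellent}]
We first show that \eqref{exc} is equivalent to
\begin{equation}\label{proportional}
\cartier(\eta_0)\sim\lambda\eta_0^\sigma\quad\text{for some }\lambda\in\Z_p\pow t.
\end{equation}
One direction is clear. For the other, Theorem~\ref{one-determinant} gives $\alpha,\beta\in R$ with $\cartier(\eta_0)\equiv\alpha\eta_0^\sigma+\beta\eta_1^\sigma$ modulo $p^2\fil_2M^\sigma$. If \eqref{proportional} holds, then $\beta=0$ by Lemma~\ref{independent}, and the coefficients $c_{\v0}$ give $F(t)=\alpha F(t^\sigma)$.

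Now apply Theorem~\ref{one-determinant} over $R_0$ with the lift $\tau$. It provides $\lambda_0,\lambda_1,a_j,b_j\in R_0$ with
\[
\cartier(\eta_0)\sim\lambda_0\eta_0^\tau+\lambda_1\eta_1^\tau,\qquad
\eta_j^\tau\sim a_j\eta_0^\tau+b_j\eta_1^\tau\quad(j\ge2).
\]
By \eqref{W} we have $\lambda_0\equiv hw^{(1)}$ and $\lambda_1\equiv0$ modulo $p$, so $\rho=\lambda_1/\lambda_0$ lies in $pR_0$. By \eqref{taylor},
\[
\eta_0^\sigma\sim\Bigl(1+\sum_{j\ge2}a_j\frac{h^j}{j!}\Bigr)\eta_0^\tau+\Bigl(h+\sum_{j\ge2}b_j\frac{h^j}{j!}\Bigr)\eta_1^\tau.
\]
The series converge because $p$ is odd, and the first bracket is a unit. By Lemma~\ref{independent} for $\tau$, condition \eqref{proportional} says that the second bracket is $\rho$ times the first, that is,
\[
h=\Phi(h),\qquad\text{where}\quad\Phi(h)=\rho+\sum_{j\ge2}(\rho a_j-b_j)\frac{h^j}{j!}.
\]
We have $\ord_p(j!)\le j-2$ for $j\ge2$. So $\Phi$ maps $pR$ to itself, and $h\equiv h'$ modulo $p^s$ implies $\Phi(h)\equiv\Phi(h')$ modulo $p^{s+1}$. Hence $\Phi$ has exactly one fixed point in $pR$. It is the limit of the iterates $\Phi^s(0)$, and therefore lies in $pR_0$.
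\end{proof}

The longer argument in \cite{DCIII} yields more than Theorem~\ref{excellent} states: it identifies the excellent lift as $q\mapsto\gamma^{p-1}q^p$ in the canonical coordinate $q$. We have not reproved that description.

\end{document}
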